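\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\claim}[1]{\smallskip\noindent\emph{Claim #1.}}

\title[Minimal sets on hereditarily locally connected continua]{Minimal sets of countable
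group actions on hereditarily locally connected continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minimal sets of countable groups acting on hereditarily locally
connected continua, a class which contains all regular curves. No invariant measure is
assumed. A minimal set is a finite orbit, an equicontinuous Cantor system, a circle, a
split circle or an extremely proximal system. In every case it is almost conjugate to a
minimal set of an action of the same group on the circle or on a dendrite. Hence a group
acts on such a continuum without a finite orbit exactly when it does so on the circle or
on a dendrite. In particular, actions of lattices in simple algebraic groups of higher
rank always have a finite orbit. A minimal action of a reflection group shows that the
classification fails for locally connected rational curves.
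\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}
All groups in this paper are countable and act by homeomorphisms on compact metric
spaces. A nondegenerate continuum is a \emph{regular curve} if it has a basis of open
sets with finite boundaries, and a \emph{rational curve} if it has a basis of open sets
with countable boundaries. A continuum is \emph{hereditarily locally connected}, or
\emph{HLC}, if all its subcontinua are locally connected. These classes belong to the
classical hierarchy
\[
\text{regular}\subset\text{finitely Suslinian}\subset\text{HLC}\subset\text{rational},
\]
whose first term contains the circle and the dendrites.

Actions on the circle and on dendrites are well understood; see \cite{Gh,Ma} and
\cite{DM,GM}. In particular, a dendrite action without a finite orbit is extremely
proximal on its minimal set \cite{GM}, and lattices of higher rank have finite orbits on
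local dendrites \cite{DM}. Shi, Xu and Ye found a free subgroup in every group acting
minimally on a totally regular curve, except for isometric actions on the circle
\cite{SXY}. For a single homeomorphism of an HLC continuum, the dichotomy between adding
machines and a unique minimal set is due to Daghar \cite{Da1}, who also determined the
minimal maps of finitely Suslinian continua \cite{Da2}.

The closest work is that of Shi, Wang and Yu on regular curves \cite{SWY}. They
determine the effect of a finite orbit and classify the minimal sets which carry an
invariant probability. For the other minimal sets they obtain a free subgroup, which they
also attribute to Xu, and a finite centralizer. They describe the underlying space when
it has infinitely many components, but these actions are not classified. We remove the
invariant measure from the classification and extend it to all HLC continua. We also show
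that it cannot be extended to the last class of the hierarchy.

\subsection{Main results.}
The first theorem is proved for regular curves in \cite[Theorem A]{SWY}.

\begin{theoremA}
Let $G$ act on an HLC continuum. If some orbit is finite, then all infinite minimal sets
are equicontinuous Cantor systems. If no orbit is finite, then there is exactly one
minimal set, and every subgroup of finite index acts minimally on it.
\end{theoremA}

For a countable set $D\subset S^1$, let $S_D$ be the circle with each $t\in D$ replaced
by two consecutive points $t^-,t^+$, in the topology of the cyclic order. We put
$t^-=t^+=t$ for $t\notin D$. A \emph{split circle system} is the lift to $S_D$ of an
arbitrary minimal action on $S^1$ preserving $D$. Its space is the circle if
$D=\emptyset$ and a Cantor set otherwise. Two minimal systems are \emph{almost conjugate}
if there is an equivariant homeomorphism between invariant dense $G_\delta$ subsets of
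them. An infinite system is \emph{extremely proximal} if each proper closed subset has a
translate in each nonempty open subset. The next theorem is our main result.

\begin{theoremB}
Let $M$ be a minimal set of a $G$-action on an HLC continuum $X$. Then $(M,G)$ is of at
least one of the following types:
\begin{enumerate}
\item[(1)] a finite orbit;
\item[(2)] an equicontinuous Cantor system;
\item[(3)] a split circle system;
\item[(4)] an extremely proximal system which is almost conjugate to the minimal set of a
$G$-action on a dendrite without finite orbits;
\item[(5)] an extremely proximal system which is the image of a split circle system under
a factor map with only countably many nonsingleton fibers.
\end{enumerate}
If $X$ contains no finite orbit, the type is (3), (4) or (5). If $X$ is a regular curve,
type (5) can be omitted. In all cases $M$ is almost conjugate to a minimal set of a
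$G$-action on the circle or on a dendrite.
\end{theoremB}

Types (4) and (5) carry no invariant probability. Thus Theorem B contains the
classification in \cite[Theorem B]{SWY}. Almost conjugacy cannot be replaced by conjugacy,
since minimal sets on regular curves may have infinitely many circles as components
\cite[Theorem C]{SWY}. The list and the class of spaces are sharp in the following sense.

\begin{theoremC}
There is a minimal action on an HLC continuum which is of none of the types (1)--(4).
There is a minimal action on a locally connected rational curve which is not almost
conjugate to any minimal set on the circle or on a dendrite.
\end{theoremC}

The classification reduces the existence of finite orbits to the two classical cases.

\begin{theoremD}
A group acts without finite orbits on some HLC continuum if and only if it does so on the
circle or on some dendrite. If it has a minimal set on a regular curve which is neither
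finite, nor a Cantor set, nor a circle, then it acts without finite orbits on a dendrite.
Every action on an HLC continuum of a lattice in a simple algebraic group of rank at least
two has a finite orbit, and all its minimal sets are finite or equicontinuous Cantor
systems.
\end{theoremD}

\subsection{Outline of the proofs.}
An HLC continuum need not be separated by any finite set. We therefore split orbits of
local cut points into their ends, repeating the operation transfinitely. The new continua
remain HLC, and the process stops at a continuum in which finite sets separate the minimal
set. Theorem A then follows by the exhaustion method of \cite[Section 3]{SWY}.

For Theorem B we consider the finite sets of least cardinality which separate the minimal
set. If each of the resulting cuts is crossed by another, they are the arcs of a circle.
Otherwise an uncrossed cut has a nested orbit, which is dual to a dendrite. The idea that
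minimum cuts form cycles and trees comes from the cactus theorem of Dinitz, Karzanov and
Lomonosov \cite{DKL}. It was developed for continua by Papasoglu and Swenson \cite{PS} and
for ends of graphs by Evangelidou and Papasoglu \cite{EP}. We need cuts relative to a
closed subset, together with control of their diameters, and we give direct proofs. The
examples in Theorem C are quotients of limit sets of hyperbolic reflection groups.

\subsection{Organization of the paper.}
Section 2 collects the preliminaries. The reduction to finite cuts is carried out in
Section 3. Theorems A and B are proved in Sections 4 and 5. Section 6 gives the examples
for Theorem C, and Section 7 treats the consequences for a given group.

\section{Preliminaries}

In this section we fix the notation and state the facts from continuum theory that we use.

\subsection{Group actions.}
An infinite minimal set is perfect, hence uncountable. If $M$ is minimal and $H$ is a
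normal subgroup of finite index, the $H$-minimal subsets of $M$ form a finite invariant
clopen partition. The translates of a nonempty open set $O\subset M$ cover $M$. By the
Lebesgue number lemma, every subset of sufficiently small diameter therefore has a
translate in $O$. Almost conjugacy is an equivalence relation, and almost conjugate
actions have the same kernel.

\begin{lemma}\label{lem:aoo}
Let $\pi\colon N\to M$ be a factor map between infinite minimal systems which has a
singleton fiber. Then $N$ and $M$ are almost conjugate, and each nonempty open subset of
$N$ contains the preimage of a nonempty open subset of $M$. If one of the systems is
extremely proximal, so is the other.
\end{lemma}

\begin{proof}
The points with singleton fibers form a nonempty invariant $G_\delta$ subset of $M$. This
set and its preimage are dense, and the closed map $\pi$ is a homeomorphism between them.
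Hence $M\setminus\pi(N\setminus O)$ is nonempty for every nonempty open $O\subset N$. This
gives the second assertion and shows that proper closed sets have proper images. The last
assertion follows.
\end{proof}

\subsection{Continua.}
Connected open subsets of a locally connected continuum are arcwise connected. A
\emph{convergence continuum} is a nondegenerate subcontinuum which is a Hausdorff limit of
subcontinua disjoint from it. A family of sets is \emph{null} if for each $\varepsilon>0$
only finitely many members have diameter greater than $\varepsilon$. A map is
\emph{light} if its fibers are totally disconnected. A point $q$ is a \emph{local cut
point} if it has an open neighborhood $W$ such that $W\setminus\{q\}$ is a union of two
disjoint open sets, both accumulating at $q$.

\begin{theorem}[{\cite[Theorems 10.4 and 10.36]{Na}, \cite[Chapter V]{Wh}}]\label{thm:known}
A continuum is HLC if and only if it contains no convergence continuum. Every
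nondegenerate HLC continuum is rational. The inverse limit of a sequence of finite trees
under monotone surjections is a dendrite.
\end{theorem}

\begin{lemma}\label{lem:hlc}
Let $X$ be an HLC continuum and let $A,B\subset X$ be disjoint nonempty closed sets.
\begin{enumerate}
\item[(1)] Every family of pairwise disjoint connected open subsets of $X$ is null.
\item[(2)] The quotient $X/A$ is HLC.
\item[(3)] There is a local cut point outside $A\cup B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, infinitely many members contain arcs whose diameters are bounded below. A
limit of these arcs misses every member of the family and is a convergence continuum.

Suppose that $K_j\to K$ exhibits a convergence continuum in $X/A$. Choose $x\in K$ other
than the collapsed point, a small closed ball $Q$ about $x$, and $x_j\in K_j$ tending to
$x$. For large $j$ the component of $K_j\cap Q$ containing $x_j$ reaches $\partial Q$. A
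limit of these components is a convergence continuum in $X\setminus A$. This proves (2).

By rationality there is an open set $U\supset A$ with countable boundary and with
$\overline U\cap B=\emptyset$. We may replace $U$ by the interior of its closure. The
nonempty countable compact set $\partial U$ has an isolated point, and this is a local cut
point.
\end{proof}

\subsection{Finite cuts.}
Let $Y$ be a locally connected continuum. A finite set $F$ \emph{separates} $E\subset Y$
if $E$ meets at least two components of $Y\setminus F$. A \emph{cut} is a pair $c=(U,V)$
of disjoint open sets for which $F(c)=Y\setminus(U\cup V)$ is finite. Its \emph{order} is
$|c|=|F(c)|$. We have $\partial U\subset F(c)$. Conversely, an open set $U$ with finite
boundary gives the cut $(U,Y\setminus\overline U)$ of order $|\partial U|$. For
$c'=(U',V')$ put
\[
c^*=(V,U),\qquad c\wedge c'=(U\cap U',V\cup V'),\qquad c\vee c'=(U\cup U',V\cap V').
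\]
Identify $c$ with the function equal to $1,\frac12,0$ on $U,F(c),V$, respectively. Then
$\wedge$ and $\vee$ are the pointwise minimum and maximum, so
\begin{equation}\label{eq:mod}
|c\wedge c'|+|c\vee c'|=|c|+|c'|,\qquad F(c)\cap F(c')\subset F(c\wedge c').
\end{equation}
The following observation is taken from the proof of \cite[Lemma 3.1]{SWY}.

\begin{lemma}\label{lem:union}
If each member of an upward directed family of open subsets of $Y$ has at most $m$
boundary points, then so does their union.
\end{lemma}

\begin{proof}
Suppose that the union has $m+1$ boundary points, and give them disjoint connected open
neighborhoods. A single member meets all these neighborhoods and contains none of them. It
has a boundary point in each.
\end{proof}

\subsection{Splitting points.}\label{subsec:split}
Let $q$ be a point of a nondegenerate locally connected continuum $Y$ such that
$Y\setminus\{q\}$ is connected. Write $Y_q$ for the Freudenthal end compactification of
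$Y\setminus\{q\}$; see \cite{Ra}. It is a locally connected continuum. The ends form a
compact, totally disconnected, nowhere dense set, and each end has a basis of
neighborhoods whose intersections with $Y\setminus\{q\}$ are connected. Sending the ends
to $q$ defines a map $\sigma_q\colon Y_q\to Y$. A local cut point has at least two ends. A
homeomorphism $g$ of $Y$ induces a homeomorphism $Y_q\to Y_{gq}$.

For a countable set $S$ of such points, put
\[
Y_S=\Bigl\{(y,(y_q))\in Y\times\prod_{q\in S}Y_q:\ \sigma_q(y_q)=y\text{ for all }q\in S\Bigr\}.
\]
The projection $\sigma_S\colon Y_S\to Y$ is a light surjection, one-to-one over
$Y\setminus S$. The compact metric space $Y_S$ is the inverse limit of the spaces $Y_F$
with $F\subset S$ finite. Over a neighborhood of $q\in F$, the space $Y_F$ coincides with
$Y_q$. If $G$ acts on $Y$ and preserves $S$, then it acts on $Y_S$.

\section{Reduction to finite cuts}

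In this section $G$ acts on an HLC continuum $X$ with an infinite minimal set $M$. The set
$P$ is either empty or consists of one fixed point, and $E=M\cup P$.

We say that a map $\pi\colon Z\to X$ of compact metric spaces has the \emph{avoidance
property} if, for every compact $K\subset Z$ and every continuum $L\subset Z\setminus K$,
the set $\pi(L)$ is a Hausdorff limit of continua contained in $X\setminus\pi(K)$.

\begin{lemma}\label{lem:avoid}
The avoidance property is preserved by restriction to closed sets, by composition and by
countable inverse limits over a fixed target. The maps $\sigma_S$ have this property. If a
continuum $Z$ admits a light map with this property into an HLC continuum, then $Z$ is
HLC.
\end{lemma}

\begin{proof}
Restrictions are immediate, and for a composition we approximate twice. Disjoint compact
subsets of an inverse limit have disjoint images at some stage. This settles inverse
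limits and reduces the second assertion to a finite set $F$.

Let $K,L\subset Y_F$ be as in the definition. Choose a connected open neighborhood $W$ of
$L$ which misses $K$ and whose image lies within $\varepsilon$ of $\sigma_F(L)$. The part
$W'$ of $W$ over $Y\setminus F$ is dense in $W$. It is connected, because each end has
arbitrarily small neighborhoods which stay connected when the ends are removed. Thus $W'$
is an arcwise connected subset of $Y\setminus\sigma_F(K)$. Joining finitely many of its
points by arcs gives a continuum within Hausdorff distance $2\varepsilon$ of
$\sigma_F(L)$.

Finally, let $K_j\to K$ exhibit a convergence continuum in $Z$, and let $\pi$ be the given
map. Then $\pi(K)$ is nondegenerate by lightness. Continua which miss $\pi(K)$ and lie
within $1/j$ of $\pi(K_j)$ converge to $\pi(K)$. This contradicts
Theorem~\ref{thm:known}.
\end{proof}

A \emph{resolution} of $E$ is a continuum $Y$ with a $G$-action and an equivariant light
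map $\pi\colon Y\to X$ with the avoidance property, such that
\begin{enumerate}
\item[(R1)] only countably many fibers of $\pi$ have more than one point, and none of
these lies over $P$;
\item[(R2)] $\pi(Y)\supset E$, and no proper invariant subcontinuum of $Y$ has image
containing $E$.
\end{enumerate}
Such a continuum $Y$ is HLC. Every minimal subset of $\pi^{-1}(M)$ maps onto $M$, and so
contains all singleton fibers over $M$. As $M$ is uncountable, these fibers exist. The
closure $N$ of their union is therefore the only minimal set in $\pi^{-1}(M)$. We identify
$P$ with its preimage and write $E_Y=N\cup P$. By (R2), no proper invariant subcontinuum
of $Y$ contains $E_Y$.

\begin{proposition}\label{prop:res}
There is a resolution $Y$ of $E$ such that, for every local cut point $q\in Y\setminus P$,
some finite subset of $Gq$ separates $E_Y$.
\end{proposition}

\begin{proof}
By Zorn's lemma, $X$ has an invariant subcontinuum $Y_0$ which is minimal among those
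containing $E$. Its inclusion in $X$ is a resolution.

\claim{1} If a resolution $Y$ does not have the stated property, then there are a
resolution $Y'$ and an equivariant surjection $Y'\to Y$ over $X$ which is not injective.

Let $q\notin P$ be a local cut point such that no finite subset of $S=Gq$ separates $E_Y$.
Suppose that $Y\setminus\{q\}$ is disconnected. Then one of its components $W$ misses
$E_Y$. Since $\partial W=\{q\}$, no arc with endpoints in $E_Y$ enters $W$. The closure of
the union of all these arcs is a proper invariant subcontinuum containing $E_Y$, which is
impossible. Thus $Y\setminus\{q\}$ is connected and $Z=Y_S$ is defined.

The map $\pi\sigma_S$ is light, has the avoidance property and satisfies (R1). Define
$E_Z$ in the same way as $E_Y$. The points of $E_Z$ lying over $E_Y\setminus S$ are dense
in $E_Z$. If $E_Z$ met two components of $Z$, it would meet both parts of a clopen
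partition of $Z$. This partition comes from $Y_F$ for some finite $F\subset S$, and $F$
would separate $E_Y$. Hence $E_Z$ lies in one component of $Z$, which is invariant. Let
$Y'$ be minimal among the invariant subcontinua containing $E_Z$. It is a resolution, and
$\sigma_S(Y')=Y$ by (R2) for $Y$. The image of $Y'$ in $Y_q$ contains the dense set
$Y\setminus S$, so it contains all the ends. There are at least two of them, which proves
the claim.

\smallskip
Suppose that the proposition is false. We construct resolutions
$\pi_\alpha\colon Y_\alpha\to X$ for all countable ordinals $\alpha$, with surjective
bonding maps. At successor stages we use Claim 1, and at limit stages we take the inverse
limit. Such a limit is a metric continuum. Its map to $X$ is light, since a subcontinuum
of a fiber projects to a point at every earlier stage. The avoidance property follows from
Lemma~\ref{lem:avoid}. A nonsingleton fiber is nonsingleton at an earlier stage, which
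gives (R1). An invariant subcontinuum whose image contains $E$ projects onto every earlier
stage, which gives (R2).

\claim{2} No such transfinite sequence exists.

We count components, as in Marde\v{s}i\'c's theorem that light maps on locally connected
compacta do not lower weight \cite{Mar}. Enumerate the pairs
$(C_i,O_i)=(\overline B(x,r),B(x,2r))$ in $X$, where $r>0$ is rational and $x$ ranges over
a countable dense set. Let $n_i(\alpha)$ be the number of components of
$\pi_\alpha^{-1}(O_i)$ which meet $\pi_\alpha^{-1}(C_i)$. It is finite because $Y_\alpha$
is locally connected. It is nondecreasing in $\alpha$ because the bonding maps are onto.

Take distinct points $y,y'\in Y_{\alpha+1}$ with the same image in $Y_\alpha$. They lie in
a totally disconnected fiber $\pi_{\alpha+1}^{-1}(x)$. This fiber is covered by two
disjoint open sets, one containing $y$ and the other $y'$. If $x\in C_i$ and $O_i$ is
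small enough, these sets cover $\pi_{\alpha+1}^{-1}(O_i)$. Then $y$ and $y'$ lie in
different components of that set, so $n_i(\alpha+1)>n_i(\alpha)$.

There are uncountably many $\alpha$. Hence some $n_i$ increases at infinitely many stages
$\alpha_1<\alpha_2<\cdots$, and is infinite at the countable ordinal $\sup_k\alpha_k$.
This contradiction proves Claim 2 and the proposition.
\end{proof}

\section{Invariant neighborhoods and finite orbits}

We now prove Theorem A. Once finite cuts are available, the argument is an adaptation of
\cite[Lemma 3.1 and Theorem 3.2]{SWY}.

\begin{proposition}\label{prop:fixed}
Let $G$ act on an HLC continuum $X$ with a fixed point $p$ and an infinite minimal set
$M$. Then $M$ has finite invariant clopen partitions of arbitrarily small mesh, and so is
an equicontinuous Cantor system. Moreover, $X\setminus\{p\}$ contains a finite orbit.
\end{proposition}

\begin{proof}
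Let $\pi\colon Y\to X$ and $N$ be given by Proposition~\ref{prop:res} with $P=\{p\}$. Call
an open subset of $Y$ \emph{good} if it is connected and invariant, contains $p$, has
finite boundary, and has closure disjoint from $N$.

\claim{1} Every invariant continuum $K\subset Y\setminus N$ containing $p$ lies in a good
set.

By Lemma~\ref{lem:hlc}(3), there is a local cut point $q\notin K\cup N$. Some finite set
$F\subset Gq$ separates $N\cup\{p\}$, and $F$ misses $K$. Thus some component $W$ of
$Y\setminus F$ meets $N$ and has closure disjoint from $K$. Finitely many translates of
$W$ cover $N$. Their union is the second term of a cut $(U,V)$ with $K\subset U$ and
$N\subset V$.

The family of all cuts with these two inclusions is invariant and closed under $\wedge$
and $\vee$. By \eqref{eq:mod}, its members of least order are closed under $\vee$. The
union of their first terms is invariant, misses $N$, and has finite boundary by
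Lemma~\ref{lem:union}. This boundary is a finite invariant set, so it also misses $N$. The
component of the union containing $K$ is good.

\smallskip
Let $\Omega$ be the union of all good sets. Finite unions of good sets are good, and
Claim 1 applies to their closures. Hence $\Omega=\bigcup_kU_k$ for good sets with
$\overline{U_k}\subset U_{k+1}$. If $\overline\Omega$ missed $N$, Claim 1 would make
$\Omega$ a proper clopen subset of $Y$. Therefore $N\subset\overline\Omega$. Let
$\mathcal V_k$ consist of the components of $\Omega\setminus\overline{U_k}$ whose closures
meet $N$.

\claim{2} Each $\mathcal V_k$ is finite, the closures of its members cover $N$, and its
mesh tends to zero as $k\to\infty$.

Put $\delta=\frac12\dist(\overline{U_k},N)$. As $\Omega$ is connected, the closure of each
component of $\Omega\setminus\overline{U_k}$ meets $\overline{U_k}$. A component which
comes within $\delta$ of $N$ thus has diameter at least $\delta$. There are only finitely
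many of these by Lemma~\ref{lem:hlc}(1), which gives the first two assertions. If the
third failed, there would be arcs $L_k\subset\Omega\setminus\overline{U_k}$, for
infinitely many $k$, with diameters bounded below. A limit of these arcs lies outside
$\Omega$ and is a convergence continuum.

\smallskip
The kernel $H_k$ of the action on $\mathcal V_k$ is normal of finite index. Each
$H_k$-minimal subset of $M$ lies in $\pi(\overline W)$ for some $W\in\mathcal V_k$. These
subsets form the required partitions. Finally, $\pi(\partial U_1)$ is a nonempty finite
invariant set, and it does not contain $p$ by (R1).
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that the ambient continuum $X$ contains an infinite minimal set $M$ and another
minimal set $A$. By Lemma~\ref{lem:hlc}(2), Proposition~\ref{prop:fixed} applies to $X/A$.
Hence $M$ is an equicontinuous Cantor system and $X\setminus A$ contains a finite orbit.
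This proves the first assertion and the uniqueness in the second. If $G$ has no finite
orbit, neither does a normal subgroup $H$ of finite index. Then $H$ has only one minimal
set, so the partition of $M$ into $H$-minimal sets is trivial. Every subgroup of finite
index contains such an $H$.
\end{proof}

\section{Minimum cuts and the classification}

Until the proof of Theorem B, $Y$ is an HLC continuum and $N\subset Y$ is a perfect
compact set which is separated by some finite subset of $Y$.

\subsection{Minimum cuts.}
We work in the complete Boolean algebra of regular open subsets of $N$. Its operations are
$A\cap B$, $A\vee B=\operatorname{int}_N\overline{A\cup B}$ and
$A^*=N\setminus\overline A$. The \emph{trace} of a cut $c=(U,V)$ is
$\operatorname{int}_N\overline{U\cap N}$. Since $N$ is perfect, the trace differs from
$U\cap N$ by a subset of $F(c)$. The operations $\wedge,\vee,{}^*$ on cuts correspond to
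the Boolean operations on traces. The boundary in $N$ of the trace is contained in $F(c)$.

A cut is \emph{essential} if both terms meet $N$, that is, if its trace is neither
$\emptyset$ nor $N$. Let $n\ge1$ be the least order of an essential cut. Essential cuts of
order $n$ are called \emph{minimum cuts}, and $\cC$ denotes the set of their traces. It is
closed under $A\mapsto A^*$ and invariant under all homeomorphisms of $Y$ preserving $N$.
Two members $A,B$ \emph{cross} if the four sets $A\cap B$, $A\cap B^*$, $A^*\cap B$ and
$A^*\cap B^*$ are nonempty.

\begin{lemma}\label{lem:cuts}
The following statements hold.
\begin{enumerate}
\item[(1)] Let $c,c'$ be minimum cuts with traces $A,B$. If $A\cap B$ and $A^*\cap B^*$
are nonempty, then $c\wedge c'$ and $c\vee c'$ are minimum cuts. In particular
$A\cap B,\,A\vee B\in\cC$.
\item[(2)] The join of a nonempty chain in $\cC$ belongs to $\cC\cup\{N\}$, and its meet
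belongs to $\cC\cup\{\emptyset\}$.
\item[(3)] Let $c_1,c_2,\dots$ be minimum cuts with pairwise disjoint traces $A_k$. Then
$\diam A_k\to0$. If a point $x$ belongs to every $F(c_k)$, then
$\diam(A_k\cup\{x\})\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) both cuts are essential, and their orders add up to $2n$ by \eqref{eq:mod}.

For (2), choose an increasing sequence $A_k$ in the chain with the same union, and minimum
cuts $c_k$ with these traces. By (1) we may replace $c_k$ by $c_1\vee\dots\vee c_k$, so
that the first terms $U_k$ increase. By Lemma~\ref{lem:union}, $U=\bigcup_kU_k$ has at
most $n$ boundary points. The cut $(U,Y\setminus\overline U)$ has trace $\bigvee_kA_k$,
and is a minimum cut unless this trace is $N$. For meets we take complements.

For (3), put $c_k'=c_k\wedge c_1^*\wedge\dots\wedge c_{k-1}^*$. By (1) this is a minimum
cut with trace $A_k$. The first terms $U_k'$ are pairwise disjoint, and
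$\bigcap_jF(c_j)\subset F(c_k')$ by \eqref{eq:mod}. Let $W$ be a component of $U_k'$
meeting $N$. The cut $(W,Y\setminus\overline W)$ is essential and
$\partial W\subset F(c_k')$. Minimality of $n$ gives $\partial W=F(c_k')$. Let
$\varepsilon_k$ be the supremum of the diameters of these components. Then every point of
$A_k$ is within $\varepsilon_k$ of every point of the nonempty set $F(c_k')$. By
Lemma~\ref{lem:hlc}(1), $\varepsilon_k\to0$.
\end{proof}

\subsection{Crossing cuts and the circle.}
No group is involved in the next statement.

\begin{proposition}\label{prop:circle}
Suppose that every member of $\cC$ is crossed by another. Then $N$ can be identified with
$S_D$, for a countable set $D$, so that every homeomorphism of $Y$ preserving $N$ acts on
$N$ as the lift of a homeomorphism of $S^1$ preserving $D$.
\end{proposition}

\begin{proof}
A \emph{necklace} is a chain $\cL$ of regular open sets, containing $\emptyset$ and $N$,
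such that $L'\cap L^*\in\cC$ for all $L\subsetneq L'$ in $\cL$ with
$(L,L')\ne(\emptyset,N)$. For such a pair write $\Phi(L,L')=L'\cap L^*$ and
$\Phi(L',L)=\Phi(L,L')^*$. Identifying $\emptyset$ with $N$ turns $\cL$ into a cyclically
ordered set $T$. Then $\Phi(u,v)\in\cC$ is defined for all distinct $u,v\in T$, and is
additive in the cyclic interval from $u$ to $v$. If $A$ and $B$ cross, then
$\{\emptyset,A\cap B,A,N\}$ is a necklace by Lemma~\ref{lem:cuts}(1). Extend it to a
maximal necklace $\cL$.

\claim{1} The chain $\cL$ is closed under joins and meets, and is order isomorphic to
$[0,1]$.

Let $L$ be the join or meet of a subchain, and suppose that $L\notin\cL$. It is comparable
with each $L'\in\cL$. The difference between $L$ and $L'$ is the join or meet of a chain
in $\cC$, and is neither $\emptyset$ nor $N$. By Lemma~\ref{lem:cuts}(2), $\cL\cup\{L\}$
is a necklace, contrary to maximality.

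Next suppose that $v$ is the immediate successor of $u$ in $T$. Choose a third point $w$
and put $R=\Phi(u,v)$, $Q=\Phi(w,u)$ and $Q'=\Phi(v,w)$. Let $B\in\cC$ cross $R$. Both $B$
and $B^*$ meet $R^*=Q\vee Q'$, and each of $Q,Q'$ meets $B$ or $B^*$. After exchanging $B$
and $B^*$ if necessary, $B$ meets $Q$ and $B^*$ meets $Q'$. Put $R_1=R\cap B$ and
$R_2=R\cap B^*$. Lemma~\ref{lem:cuts}(1) shows in turn that $\cC$ contains $R_1$, the set
$B\vee Q$, whose complement contains $R_2$, and the set
\[
(B\vee Q)\cap (Q')^*=Q\vee R_1 .
\]
Now let $w'\in T\setminus\{u\}$. If $\Phi(w',u)\supset Q$, then $\Phi(w',u)\vee R_1$ is
the join of $\Phi(w',u)$ and $Q\vee R_1$, both of which miss $R_2$. If
$\Phi(w',u)\subsetneq Q$, it is the intersection of $\Phi(w',v)$ and $Q\vee R_1$, both of
which miss $Q'$. In either case $\Phi(w',u)\vee R_1\in\cC$ by Lemma~\ref{lem:cuts}(1). We
can therefore insert a new point between $u$ and $v$, dividing $R$ into $R_1$ and $R_2$.
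This again contradicts maximality.

Thus $\cL$ is complete and densely ordered. A probability measure of full support on $N$
is strictly increasing on $\cL$, so $\cL$ embeds in $\mathbb R$. The claim follows from
Cantor's characterization of the order of $[0,1]$.

\smallskip
We may now identify $T$ with $S^1=\mathbb R/\mathbb Z$. Each open arc $I=(s,t)$ with
$s\neq t$ has an associated set $\Phi(I)=\Phi(s,t)\in\cC$. This assignment respects the
Boolean operations on finite unions of arcs, taken modulo finite sets. By Claim 1, if arcs
$I_k$ increase to $I$, then $\bigcup_k\Phi(I_k)$ is dense in $\Phi(I)$.

\claim{2} There are a countable set $D$ and a continuous surjection
$\psi\colon S_D\to N$ such that $\psi(t^-)\ne\psi(t^+)$ for $t\in D$ and
$\overline{\Phi(s,t)}=\psi([s^+,t^-])$ for all $s\ne t$.

Suppose that $\diam\Phi(t,t+\varepsilon)>\delta>0$ for all small $\varepsilon$. By the
density just noted, $\diam\Phi(t+\varepsilon',t+\varepsilon)>\delta$ for some
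$0<\varepsilon'<\varepsilon$. Repeating this with $\varepsilon'$ in place of $\varepsilon$
contradicts Lemma~\ref{lem:cuts}(3). Hence the sets $\overline{\Phi(t,t+\varepsilon)}$
shrink to a point $\psi(t^+)$. Define $\psi(t^-)$ from the left in the same way, and let
$D$ be the set where the two points differ. An infinite subset of $S^1$ has infinitely
many points with pairwise disjoint arcs as neighborhoods. By Lemma~\ref{lem:cuts}(3), only
finitely many $t$ therefore satisfy $d(\psi(t^-),\psi(t^+))>\delta$. So $D$ is countable.

The inclusion $\psi([s^+,t^-])\subset\overline{\Phi(s,t)}$ holds by definition and implies
continuity. Conversely, let $x\in\overline{\Phi(s,t)}$. Repeated bisection gives nested
arcs $I_k\subset(s,t)$ with $x\in\overline{\Phi(I_k)}$ whose closures shrink to a point
$u$. Then $x$ is $\psi(u^-)$ or $\psi(u^+)$. It is $\psi(s^+)$ if $u=s$ and $\psi(t^-)$ if
$u=t$. This gives the other inclusion, and hence surjectivity.

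\claim{3} The map $\psi$ is injective.

Otherwise some $x\in N$ is the image of points over distinct $s,t\in S^1$. As
$\Phi(s,t)$ is infinite, Claim 2 provides an arc $I$ with $\overline I\subset(s,t)$ and
$x\notin\overline{\Phi(I)}$. Choose pairwise disjoint subarcs $J_k=(a_k,b_k)$ of $I$, and
points $r',r$ such that $t,r',r,s$ are in cyclic order. Each of the arcs $(r,b_k)$ and
$(a_k,r')$ contains one of $s,t$, while its closure misses the other. Thus $x$ lies in the
boundary in $N$ of both $\Phi(r,b_k)$ and $\Phi(a_k,r')$. These two sets intersect in
$\Phi(J_k)$, and both miss $\Phi(r',r)$. By Lemma~\ref{lem:cuts}(1) and \eqref{eq:mod},
$\Phi(J_k)$ is the trace of a minimum cut $c_k$ with $x\in F(c_k)$. Since
$\Phi(J_k)\subset\Phi(I)$, this contradicts Lemma~\ref{lem:cuts}(3).

\smallskip
We identify $N$ with $S_D$ by $\psi$. Then $\Phi(s,t)$ is the complement of $[t^+,s^-]$.

\claim{4} Let $x,x',y,y'\in N$ be distinct. Some $A\in\cC$ satisfies $x,x'\in A$ and
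$y,y'\in A^*$ if and only if the pairs $\{x,x'\}$ and $\{y,y'\}$ are not linked in the
cyclic order.

If the pairs are not linked, a suitable $\Phi(s,t)$ has this property. Suppose that they
are linked and that $A$ exists. Near the four points there are arcs $I_1,\dots,I_4$, in
cyclic order and with disjoint closures, such that $\Phi(I_1),\Phi(I_3)\subset A$ and
$\Phi(I_2),\Phi(I_4)\subset A^*$. Take any subarcs $J=(a,b)\subset I_1$ and
$J'=(a',b')\subset I_3$. The sets $A$ and $\Phi(a,b')$ both miss $\Phi(I_4)$, so their
intersection belongs to $\cC$. This intersection and $\Phi(a',b)$ both miss $\Phi(I_2)$.
Hence
\[
A\cap\Phi(a,b')\cap\Phi(a',b)=\Phi(J)\vee\Phi(J')\in\cC .
\]
Pairwise disjoint choices of $J$ and $J'$ give infinitely many disjoint members of $\cC$.
Their diameters are at least $\dist(\Phi(I_1),\Phi(I_3))>0$, contrary to
Lemma~\ref{lem:cuts}(3).

\smallskip
A homeomorphism of $Y$ preserving $N$ preserves $\cC$, and by Claim 4 it preserves
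linking. The pairs $\{t^-,t^+\}$ with $t\in D$ are exactly those which are linked with no
other pair. The homeomorphism therefore permutes them and descends to $S^1$. It agrees
with the lift on the dense set of unsplit points, and hence everywhere.
\end{proof}

\subsection{Nested cuts and dendrites.}
The first claim below plays the role of \cite[Lemma 4.3]{DM} in the theory of dendrite
actions.

\begin{proposition}\label{prop:tree}
Let $G$ act on $Y$, preserving $N$, and suppose that every subgroup of finite index acts
minimally on $N$. If some $A_0\in\cC$ is crossed by no member of $\cC$, then $N$ is
extremely proximal. It is almost conjugate to the unique minimal set of a $G$-action on a
dendrite, and this action has no finite orbit.
\end{proposition}

\begin{proof}
Let $\cN$ be the countable family of all translates of $A_0$ and $A_0^*$. No two of its
members cross.

\claim{1} Each $A\in\cN$ contains a translate of $A^*$.

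Otherwise any two translates of $A^*$ meet, so any two translates of $A$ are disjoint or
comparable. Cover $N$ by finitely many translates of $A$ and discard those contained in
others. We obtain a partition $B_1,\dots,B_m$ of $N$. Every translate of $A$ is contained
in some $B_i$ or is a union of some of them. Hence the translates which are maximal under
inclusion form a nonempty finite invariant family. A subgroup of finite index then
preserves the proper closed set $\overline A$, contrary to the hypothesis.

\claim{2} Each $A\in\cN$ contains two disjoint members of $\cN$.

Suppose first that $\cN$ has no three pairwise disjoint members. If $B,B'\subset C$ in
$\cN$, then $B$ and $B'$ are comparable, since otherwise $B,B',C^*$ would be pairwise
disjoint. By taking complements, the same holds if $B,B'\supset C$. Thus comparability is
an equivalence relation on $\cN$. It has at most two classes, because every member is
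comparable with $A$ or $A^*$. The translates of $A$ under a subgroup of index at most two
therefore form a chain. They cover $N$, so by compactness one of them equals $N$, which is
absurd.

Let $B_1,B_2,B_3\in\cN$ be pairwise disjoint. For each $i$, one of $B_i,B_i^*$ is
contained in $A$ or in $A^*$. If some $B_i^*$ is so contained, the same side contains the
other two sets $B_j$. If not, two of the $B_i$ lie on the same side. So $A$ or $A^*$
contains two disjoint members, and Claim 1 completes the argument.

\smallskip
By Claim 2 there are infinitely many pairwise disjoint members of $\cN$. By
Lemma~\ref{lem:cuts}(3) there are members of arbitrarily small diameter. Hence every
nonempty open subset of $N$ contains the closure of a member. Let $K\subsetneq N$ be
closed and $O\subset N$ nonempty and open. Choose $A,B\in\cN$ with $K\subset A^*$ and
$B\subset O$. The set $B$ is a translate of $A$ or of $A^*$, so by Claim 1 it contains a
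translate of $A^*$. This proves extreme proximality.

Let $\Delta\subset[0,1]^{\cN}$ consist of the functions $\tau$ such that
\[
\tau(A^*)=1-\tau(A),\qquad
\bigl(A\subsetneq B\text{ and }\tau(A)>0\bigr)\ \Longrightarrow\ \tau(B)=1 .
\]
The group acts on $\Delta$ by permuting coordinates. For a finite subfamily closed under
complements, the same conditions define the usual tree dual to a nested family, with one
edge for each pair $\{A,A^*\}$. Forgetting a pair of coordinates collapses its edge. By
Theorem~\ref{thm:known}, $\Delta$ is a dendrite.

Let $N_0$ be the set of points of $N$ which lie in members of $\cN$ of arbitrarily small
diameter and in the boundary of no member. The boundaries are finite, so Baire's theorem
shows that $N_0$ is an invariant dense $G_\delta$ set. Define $\varphi\colon N_0\to\Delta$
by $\varphi(x)(A)=\mathbf 1_A(x)$. This map is equivariant. It is an embedding, since the
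sets $A\cap N_0$ form a clopen basis of $N_0$. Its image is completely metrizable, and
hence is a dense $G_\delta$ subset of $\Lambda=\overline{\varphi(N_0)}$.

It remains to show that every orbit closure in $\Delta$ contains $\Lambda$. Let
$\tau\in\Delta$ and $x\in N_0$, and let $A_1,\dots,A_r\in\cN$ contain $x$. Choose
$C\in\cN$ with $\tau(C)>0$. By extreme proximality, some translate $gC$ is a proper subset
of $A_1\cap\dots\cap A_r$. Then $(g\tau)(A_i)=1$ for all $i$. Thus
$\varphi(x)\in\overline{G\tau}$. So the infinite set $\Lambda$ is the only minimal set in
$\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $X$ contains a finite orbit, Theorem A gives type (1) or (2). Assume that it does not.
If $X$ is regular, put $Y=X$ and $N=M$, and let $\pi$ be the identity. Otherwise take
$\pi\colon Y\to X$ and $N$ from Proposition~\ref{prop:res} with $P=\emptyset$. In both
cases a finite set separates $N$; in the second we use Lemma~\ref{lem:hlc}(3). There is no
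finite orbit in $Y$, so by Theorem A every subgroup of finite index acts minimally on $N$.

If some member of $\cC$ is uncrossed, Proposition~\ref{prop:tree} and Lemma~\ref{lem:aoo}
give type (4). Otherwise $N=S_D$ is a split circle system by
Proposition~\ref{prop:circle}. This settles the case of a regular curve. More generally,
if $\pi|_N$ identifies only pairs $\{t^-,t^+\}$, then $M=S_{D'}$ for an invariant set
$D'\subset D$, and the type is (3).

Suppose finally that $\pi$ identifies points of $N$ lying over distinct $s,t\in S^1$. By
(R1) and Lemma~\ref{lem:aoo}, type (5) will follow once the circle action is shown to be
extremely proximal. Call two points of $S^1$ \emph{related} if they have lifts with the
same image under $\pi$. This relation is closed and invariant. By (R1) and the
countability of $D$, some $u\in S^1$ is related only to itself.

Let $I$ be either closed arc bounded by $s$ and $t$, and suppose that the lengths of its
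translates are bounded away from $1$. Their Hausdorff limits form a compact invariant
family of points and proper arcs with related endpoints. Every sufficiently short arc lies
in the interior of a translate of $I$. The members which are maximal under inclusion
therefore form a nonempty invariant family with lengths bounded away from $0$ and $1$. The
endpoints of the arcs in its closure form a closed invariant set, which must contain $u$.
Then $u$ is related to another point, a contradiction.

Consequently both arcs bounded by $s$ and $t$ have arbitrarily short translates, and each
can be moved into every nonempty open set. Given a proper closed set $K\subset S^1$, move
one arc into its complement. Then $K$ lies in a translate of the other arc. This proves
extreme proximality.

For the last assertion, systems of types (3) and (5) are almost conjugate to circle
actions by Lemma~\ref{lem:aoo}. Every finite transitive $G$-set and every minimal
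equicontinuous Cantor system is a minimal set of a $G$-action on a dendrite
\cite[Section 5 and Proposition 5.1]{SWY}.
\end{proof}

\section{Models and examples}

Theorem A already fails for a simple rational curve. Take the unit circle together with
the spiral $(1+e^{-r})e^{2\pi ir}$, $r\ge0$. A homeomorphism of the spiral given by
$r\mapsto r+\alpha$ for $r\ge1$, with $\alpha>0$ irrational, extends to the circle as a
minimal rotation and fixes the endpoint. The examples for Theorem C are locally connected,
and the actions on them are minimal.

\subsection{Collapsing the mirrors of a reflection group.}
For $d=2,3$ let $W_d$ be the discrete group generated by the reflections in the sides of
the following polyhedron $\Pi_d\subset\mathbb H^d$; see \cite{Vi} for reflection groups.
We write $\Lambda_d$ for its limit set. The triangle $\Pi_2$ has angles
$\pi/2,\pi/3,\pi/7$, so $\Lambda_2=S^1$. In the Klein model, $\Pi_3$ is given by
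\[
x_1,x_2,x_3\ge0,\qquad x_1+x_2+x_3\le a,\qquad\text{where }a^2=3-\sec^2(\pi/5).
\]
The first three sides are mutually orthogonal, and the fourth meets each of them at the
angle $\pi/5$. Since $1<a<\sqrt2$, three vertices lie outside the closed unit ball, and
truncation along their polar planes $x_i=1/a$ leaves a compact polyhedron. These planes
are orthogonal to the sides they meet. The translates of the truncated polyhedron fill a
convex set $C$, bounded by planes, on which $W_3$ acts cocompactly. The planes cut off
open round discs in $S^2$ with disjoint closures. The complement of these discs is
$\Lambda_3$, a Sierpi\'nski carpet.

Both groups are convex cocompact, so they have no parabolic elements. They act minimally
and faithfully on their limit sets. A \emph{wall} is the set of points of $\Lambda_d$ in
the ideal boundary of a mirror of $W_d$. The walls are nowhere dense in $\Lambda_d$. They
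form a null family, since the mirrors are locally finite.

Distinct mirrors have disjoint walls. Indeed, two mirrors cannot be asymptotic, as the
product of their reflections would be parabolic. This suffices for $d=2$. For $d=3$, a
line in which two mirrors meet is a translate of a line containing an edge of $\Pi_3$. The
three edges on the fourth side are complete lines with both ends in the removed discs.
Each of the other three lies on a coordinate axis, and both ends of the axis are in
removed discs by symmetry. So no such line ends in $\Lambda_3$.

Let $\sigma\colon\Lambda_d\to X_d$ collapse each wall to a point. A null family of
disjoint compact sets gives an upper semicontinuous decomposition. Hence $X_d$ is a
locally connected metric continuum with a minimal $W_d$-action. By Baire's theorem
$\sigma$ has a singleton fiber, so Lemma~\ref{lem:aoo} applies to it.

\begin{lemma}\label{lem:helly}
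Every action of $W_2$ or $W_3$ on a dendrite has a fixed point.
\end{lemma}

\begin{proof}
Any two of the generating reflections generate a finite group. It fixes the center of the
finite tree spanned by one of its orbits. The fixed set of each reflection is a
subdendrite, since an involution fixing both ends of an arc in a dendrite fixes the arc
pointwise. Pairwise intersecting subdendrites have a common point \cite[Lemma 2.1]{DM}.
\end{proof}

\subsection{The two examples.}

\begin{proposition}\label{prop:X2}
The continuum $X_2$ is HLC and is not a circle.
\end{proposition}

\begin{proof}
Suppose that $K_j\to K$ exhibits a convergence continuum. Then $K$ is nowhere dense, and
so is $\sigma^{-1}(K)$ by Lemma~\ref{lem:aoo}. Choose distinct $x,y\in K$ with singleton
fibers, and points $\xi,\eta\in S^1\setminus\sigma^{-1}(K)$ separating these fibers. Let
$I,I'$ be the closed arcs bounded by $\xi$ and $\eta$. The closed set
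$F=\sigma(I)\cap\sigma(I')$ separates $x$ from $y$. As the walls form a null family, $F$
accumulates only at $\sigma(\xi)$ and $\sigma(\eta)$, which are not in $K$. For large $j$
the continuum $K_j$ contains a point of $F\setminus K$. These points accumulate in $K$, a
contradiction.

Let $J\subset S^1$ be a closed arc bounded by a wall. Then $\sigma(J)$ is a nondegenerate
proper subcontinuum of $X_2$. If it were an arc, the closed path $\sigma|_J$ would take
uncountably many values twice. So $X_2$ is not a circle.
\end{proof}

\begin{proposition}\label{prop:X3}
The continuum $X_3$ is a rational curve.
\end{proposition}

\begin{proof}
The geodesic between two distinct points of $\Lambda_3$ lies in $C$. Each translate of
$\Pi_3$ meets $C$ in a compact set, so the geodesic crosses some mirror transversally. The
two points thus lie on opposite sides of a wall.

Let $A,B\subset X_3$ be disjoint closed sets. By compactness, some finite union $U$ of
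finite intersections of open sides of walls contains $\sigma^{-1}(A)$ and misses
$\sigma^{-1}(B)$. Its boundary is contained in finitely many walls. The open set
$X_3\setminus\sigma(\Lambda_3\setminus U)$ contains $A$ and misses $B$. Its boundary lies
in $\sigma(\overline U)\cap\sigma(\Lambda_3\setminus U)$. Every point of this intersection
is the image of a wall, so the boundary is countable.
\end{proof}

\begin{proof}[Proof of Theorem C]
The system $(X_2,W_2)$ is not of type (1), (2) or (3), since $X_2$ is a nondegenerate
continuum other than the circle. Lemma~\ref{lem:helly} excludes type (4).

The action of $W_3$ on $X_3$ is faithful, and so is every almost conjugate action. Finite
groups of circle homeomorphisms are cyclic or dihedral, whereas $W_3$ contains
$(\mathbb Z/2\mathbb Z)^3$. This excludes minimal sets on the circle. Now let $M$ be an
infinite minimal set of $W_3$ on a dendrite. By Lemma~\ref{lem:helly} and
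Proposition~\ref{prop:fixed}, some normal subgroup of finite index has no dense orbit in
$M$. This subgroup acts minimally on $X_3$, because $X_3$ is connected. Hence $X_3$ is not
almost conjugate to $M$. It is clearly not almost conjugate to a finite orbit.
\end{proof}

\section{Consequences for a prescribed group}

\subsection{Invariant measures and free subgroups.}
The first two assertions below are known for regular curves
\cite[Theorems B and 7.6]{SWY}. The third strengthens the alternative of \cite{SXY} for
minimal actions.

\begin{corollary}
Let $M$ be a minimal set of a $G$-action on an HLC continuum.
\begin{enumerate}
\item[(1)] If $M$ carries an invariant probability, it is a finite orbit, an
equicontinuous Cantor system, or a split circle system over an action by isometries.
\item[(2)] Otherwise the image of $G$ in $\Homeo(M)$ contains a nonabelian free group.
\item[(3)] If $M$ is connected and is neither a point nor a circle, it is extremely
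proximal.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (3) is read off from Theorem B. In an extremely proximal system, choose disjoint
nonempty open sets $U_\pm,V_\pm$ which do not cover $M$. There are $g,h\in G$ with
$g(M\setminus U_-)\subset U_+$ and $h(M\setminus V_-)\subset V_+$. These elements generate
a free group by ping-pong. They preserve no common probability, as the four sets would
have total mass at least two.

Systems of types (1) and (2) carry invariant probabilities. A split circle system carries
one exactly when the circle action does. Such a measure on the circle is nonatomic and has
full support, so it conjugates the action to isometries. In its absence, Margulis' theorem
\cite{Ma} gives a free subgroup.
\end{proof}

\subsection{Finite orbits and realization.}
By a simple algebraic group we mean $\mathbf G(k)$, where $k$ is a local field and
$\mathbf G$ is a connected almost $k$-simple algebraic group. Its rank is the $k$-rank.

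\begin{theorem}[{\cite[Section 1.B]{DM}}]\label{thm:DM}
A lattice in a simple algebraic group of rank at least two has a finite orbit whenever it
acts on a local dendrite, in particular on the circle or on a dendrite.
\end{theorem}

\begin{proof}[Proof of Theorem D]
If an action on an HLC continuum has no finite orbit, its minimal set is of type (3), (4)
or (5). Each of these types provides an action without finite orbits on the circle or on a
dendrite. The converse holds because these spaces are HLC. On a regular curve, a minimal
set which is not finite, a Cantor set or a circle must be of type (4). The assertion on
lattices follows from the first assertion, Theorem~\ref{thm:DM} and Theorem A.
\end{proof}

Shi, Wang and Yu ask which groups have a minimal set on a regular curve with infinitely
many components, not all of them points \cite[Question 8.3]{SWY}. They show that such a
group contains $F_2$. Theorem D gives the stronger requirement that it act on a dendrite
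without finite orbits. For example, $W_2$ contains $F_2$ and acts on the circle with no
invariant probability. Yet by Lemma~\ref{lem:helly}, all its minimal sets on regular
curves are finite sets, Cantor sets or circles. We obtain only this necessary condition,
and their question remains open. Theorem C also leaves open the following rigidity
problem.

\begin{question}
Does every action of a lattice as in Theorem~\ref{thm:DM} on a rational curve preserve a
probability measure?
\end{question}

\end{document}
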